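\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pl}{P_{\ell}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof that equality between chromatic polynomials\\
and list-color functions need not persist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $P(G,k)$ for the chromatic polynomial of a graph $G$ and $\Pl(G,k)$
for its list-color function. Zhang and Dong recently proved that, for each
$k\ge 3$, infinitely many graphs $G$ satisfy $\Pl(G,k)=P(G,k)>0$ and
$\Pl(G,k+1)<P(G,k+1)$. We give a short, self-contained proof in which one
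averaging argument replaces their case-by-case enumeration of list colorings.
The argument also shows that $\Pl(G,k+1)/P(G,k+1)$ can be arbitrarily small,
and it yields their theorem on attaching counterexamples to a given graph
without any gluing inequality.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs in this paper are finite, simple and nonempty. We write $\N$ for
the set of positive integers and $[k]$ for $\{1,\dots,k\}$.

A \emph{$k$-list assignment} $L$ of a graph $G$ gives each vertex $w$ a set
$L(w)\subseteq\N$ of $k$ colors. An \emph{$L$-coloring} selects a color from
each list so that adjacent vertices get different colors, and $P(G,L)$ denotes
the number of $L$-colorings. When every list is $[k]$, these are the
\emph{proper $k$-colorings}, and their number is the \emph{chromatic
polynomial} $P(G,k)$ of Birkhoff~\cite{Birkhoff}. List coloring goes back to
Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. The
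\emph{list-color function} $\Pl(G,k)$, introduced by Kostochka and
Sidorenko~\cite{KS}, is the least value of $P(G,L)$ among the $k$-list
assignments $L$ of $G$. In particular,
\begin{equation}\label{eq:trivial}
\Pl(G,k)\le P(G,k).
\end{equation}
The two sides can differ, but Donner showed that they do so only finitely often.

\begin{theorem}[\cite{Donner}]
Every graph $G$ satisfies $\Pl(G,k)=P(G,k)$ for all but finitely many $k\in\N$.
\end{theorem}

Let $\tau(G)$ be the least integer such that $\Pl(G,k)=P(G,k)>0$ for all
$k\ge\tau(G)$. Successively better bounds on $\tau(G)$ were found by
Thomassen~\cite{Thomassen}, by Wang, Qian and Yan~\cite{WQY}, and by Dong and
Zhang~\cite{DZ}. Very recently, Zhang and Dong~\cite{ZD2} obtained a bound
linear in the maximum degree, and Zhao, Yan and Lu~\cite{ZYL} proved the
following one.

\begin{theorem}[\cite{ZYL}]
If $G$ has $m\ge1$ edges, then $\tau(G)\le\lceil 8m/\log(m+1)\rceil$.
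\end{theorem}

These results do not say whether equality, once reached at a positive value,
can be lost again. Kirov and Naimi raised this problem.

\begin{question}[\cite{KN}]\label{ques}
If $\Pl(G,k)=P(G,k)>0$, must $\Pl(G,k+1)=P(G,k+1)$?
\end{question}

As observed in~\cite{ZD}, the answer is yes for $k\le 2$, the case $k=2$
resting on~\cite{AM}. Zhang and Dong~\cite[Theorems~6 and~7]{ZD} settled all
remaining cases in the negative.

\begin{theorem}[\cite{ZD}]\label{main1}
Let $k\ge3$ be an integer. Infinitely many graphs $G$ satisfy
\begin{equation}\label{eq:goal}
\Pl(G,k)=P(G,k)>0\qquad\text{and}\qquad \Pl(G,k+1)<P(G,k+1).
\end{equation}
\end{theorem}

\begin{theorem}[\cite{ZD}]\label{main2}
Let $k\ge3$ be an integer, and let $H$ be a graph with $\Pl(H,k)=P(H,k)>0$.
Then infinitely many graphs $G$ satisfying \eqref{eq:goal} can be obtained by
attaching a graph to $H$ at a single vertex.
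\end{theorem}

The purpose of this paper is to give simpler proofs of both theorems. We keep
the plan of the construction in~\cite{ZD}: take two nonadjacent vertices $u,v$
that must get different colors when only $k$ colors are available, and give
them many common neighbors. Our graphs are slight variants of those
in~\cite{ZD}. The greedy count at $k$, and the lower bound at $k+1$ obtained by
coloring $u$ and $v$ alike, are also taken from that paper.

The difference lies in the main step, the upper bound on $\Pl(G,k+1)$.
In~\cite{ZD}, the vertices $u,v$ and their added neighbors carry the four-list
assignment of Kaul, Kumar, Mudrock, Rewers, Shin and To~\cite{KKMRST}, in which
the lists of $u$ and $v$ share $k-1$ colors. The number of list colorings then
has the same exponential growth rate as $P(G,k+1)$. The two are compared by
means of two case analyses, an exact four-term formula and an estimate of that
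formula \cite[Lemmas~10 and~11, Proposition~12]{ZD}.

We give $u$ and $v$ disjoint lists, as in the classical proof that $K_{2,4}$
is not $2$-choosable (see~\cite{ERT}), and we give the common neighbors random
lists in complementary pairs. Random lists are a standard tool
(see, e.g.,~\cite{Alon}), and the gain comes from $(k-1)(k+1)<k^2$, as it does
in~\cite{KKMRST,ZD}. The point of the present choice is that \emph{every}
coloring of the rest of the graph has the same expected number of extensions,
and this number is exponentially smaller than $P(G,k+1)$. So there are no cases
to distinguish, and the colorings of the rest of the graph need not be counted.

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main1}.
Section~\ref{sec3} treats Theorem~\ref{main2}, and Section~\ref{sec4} collects
some remarks.

\section{Proof of Theorem~\ref{main1}}\label{sec2}

Given a graph $F$ with two specified vertices $u\ne v$, and $t\in\N$, let
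$F^{(t)}$ be obtained from $F$ by adding $2t$ vertices $y_1,z_1,\dots,y_t,z_t$,
each adjacent to $u$ and $v$ only.

For $k\ge3$, let $F_k$ consist of a clique $\{x_1,\dots,x_k\}$, a vertex $u$
adjacent to $x_2,\dots,x_k$, and a vertex $v$ adjacent to $x_1$. Our examples
are the graphs $F_k^{(t)}$ with $t$ large; see Figure~\ref{fig}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,
  vtx/.style={circle,draw,thick,fill=black!10,inner sep=0pt,minimum size=2.6mm}]
\node[vtx,label=left:{$x_1$}]  (x1) at (0,-1.2) {};
\node[vtx,label=left:{$x_2$}]  (x2) at (0,1.2) {};
\node[vtx,label=below right:{$x_3$}] (x3) at (1.2,0) {};
\node[vtx,label=above:{$u$}] (u) at (3,1.2) {};
\node[vtx,label=below:{$v$}] (v) at (3,-1.2) {};
\node[vtx,label=right:{$y_1$}] (y1) at (6,1.8) {};
\node[vtx,label=right:{$z_1$}] (z1) at (6,0.7) {};
\node[vtx,label=right:{$y_2$}] (y2) at (6,-0.7) {};
\node[vtx,label=right:{$z_2$}] (z2) at (6,-1.8) {};
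\draw[thick] (x1)--(x2)--(x3)--(x1) (x2)--(u)--(x3) (x1)--(v);
\foreach \w in {y1,z1,y2,z2} {\draw (u)--(\w)--(v);}
\end{tikzpicture}
\caption{$F_k^{(t)}$ for $k=3$ and $t=2$.}\label{fig}
\end{figure}

We begin with the equality at $k$.

\begin{lemma}\label{lem:equal}
For $k\ge3$ and $t\in\N$,
\[
\Pl(F_k^{(t)},k)=P(F_k^{(t)},k)=k!\,(k-1)(k-2)^{2t}>0.
\]
\end{lemma}

\begin{proof}
Take any $k$-list assignment, and color the vertices in the order
$x_1,\dots,x_k$, $u$, $v$, $y_1,z_1,\dots,y_t,z_t$. There are at least $k!$
choices for the clique, at least one for $u$, at least $k-1$ for $v$, and at
least $k-2$ for each remaining vertex. If every list is $[k]$, then $u$ must
repeat the color of $x_1$, so $u$ and $v$ get different colors and all these
bounds are exact.
\end{proof}

The next lemma is the key step. It needs no assumption on $F$.

\begin{lemma}\label{lem:key}
Let $F$ be a graph of order $n$ with specified vertices $u\ne v$. For all
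$k,t\in\N$,
\[
\Pl(F^{(t)},k+1)\le (k+1)^n\left(k^2-\frac{k}{2k+1}\right)^{t}.
\]
\end{lemma}

\begin{proof}
Let $L_0$ assign the list $\{k+2,\dots,2k+2\}$ to $v$, and the list $[k+1]$ to
every other vertex of $F$. Extend $L_0$ to a random $(k+1)$-list assignment $L$
of $F^{(t)}$ as follows. Independently for each $i\in[t]$, let $L(y_i)$ be a
uniformly random $(k+1)$-subset of $[2k+2]$, and let $L(z_i)$ be its complement
in $[2k+2]$.

Fix an $L_0$-coloring of $F$. It gives $u$ and $v$ colors $a\ne b$, since their
lists are disjoint. Whichever of $L(y_i)$ and $L(z_i)$ contains $a$ also
contains $k$ of the other $2k+1$ colors, so it contains $b$ with probability
$k/(2k+1)$. If it does, the pair $y_i,z_i$ can be colored in
$(k-1)(k+1)=k^2-1$ ways, and otherwise in $k^2$ ways. The mean is
$k^2-k/(2k+1)$. Multiplying over the $t$ independent pairs and summing over the
$L_0$-colorings of $F$, we get
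\begin{equation}\label{eq:mean}
\mathbb{E}\,P(F^{(t)},L)=P(F,L_0)\left(k^2-\frac{k}{2k+1}\right)^{t}.
\end{equation}
The lemma follows, since $\Pl(F^{(t)},k+1)\le P(F^{(t)},L)$ for every outcome
$L$, and $P(F,L_0)\le(k+1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Give each $x_i$ the color $i$, and give both $u$ and $v$ the color $k+1$. Each
of the other $2t$ vertices may then take any color in $[k]$, so
$P(F_k^{(t)},k+1)\ge k^{2t}$. By Lemma~\ref{lem:key},
\[
\frac{\Pl(F_k^{(t)},k+1)}{P(F_k^{(t)},k+1)}
\le (k+1)^{k+2}\left(1-\frac{1}{k(2k+1)}\right)^{t}\longrightarrow 0
\qquad\text{as }t\to\infty.
\]
Together with Lemma~\ref{lem:equal}, this shows that $F_k^{(t)}$ satisfies
\eqref{eq:goal} for all large $t$. These graphs have distinct orders, so there
are infinitely many of them.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec3}

The proof of Theorem~\ref{main2} in~\cite{ZD} uses an inequality for the
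list-color function of two graphs glued at a vertex. We can do without it,
because Lemma~\ref{lem:key} applies to every graph $F$. We first record the
general form of the preceding argument.

\begin{proposition}\label{prop}
Let $k\ge3$, and let $F$ be a graph with $\Pl(F,k)=P(F,k)>0$. Suppose that
$u$ and $v$ are nonadjacent vertices that get different colors in every proper
$k$-coloring of $F$. Then $\Pl(F^{(t)},k)=P(F^{(t)},k)>0$ for all $t\in\N$,
whereas for each fixed integer $q>k$,
\[
\lim_{t\to\infty}\frac{\Pl(F^{(t)},q)}{P(F^{(t)},q)}=0.
\]
\end{proposition}

\begin{proof}
Under any $k$-list assignment of $F^{(t)}$, each list coloring of $F$ has at
least $(k-2)^{2t}$ extensions. Each proper $k$-coloring of $F$ has exactly this
many extensions to a proper $k$-coloring of $F^{(t)}$. Thus
\[
\Pl(F^{(t)},k)\ge \Pl(F,k)(k-2)^{2t}=P(F,k)(k-2)^{2t}=P(F^{(t)},k)>0,
\]
and equality holds by \eqref{eq:trivial}.

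For $q>k$, take a proper $k$-coloring of $F$ and recolor both $u$ and $v$ with
$q$. The result is proper, so $P(F^{(t)},q)\ge(q-1)^{2t}$.
Lemma~\ref{lem:key}, with $q-1$ in place of $k$, now gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Form $F$ from disjoint copies of $H$ and $F_k$ by identifying a vertex of $H$
with $x_1$. Under any $k$-list assignment of $F$, coloring $x_2,\dots,x_k,u,v$
in this order extends each list coloring of $H$ in at least $(k-1)!\,(k-1)$
ways. This count is exact when all lists are $[k]$. Hence
\[
\Pl(F,k)\ge (k-1)!\,(k-1)\Pl(H,k)=(k-1)!\,(k-1)P(H,k)=P(F,k)>0,
\]
and $\Pl(F,k)=P(F,k)$ by \eqref{eq:trivial}. In every proper $k$-coloring of
$F$, the vertex $u$ has the color of $x_1$ and $v$ does not. By
Proposition~\ref{prop}, $F^{(t)}$ satisfies \eqref{eq:goal} for all large $t$.
Finally, $F^{(t)}$ is $H$ with $F_k^{(t)}$ attached at one vertex.
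\end{proof}

\section{Concluding Remarks}\label{sec4}

The shorter proof gives examples of essentially the same size as those
in~\cite{ZD}. For $F=F_k$, the assignment $L_0$ in \eqref{eq:mean} has
$P(F_k,L_0)=(k+1)!\cdot2\cdot(k+1)$, while exactly $(k+1)!$ proper
$(k+1)$-colorings of $F_k$ give $u$ and $v$ the same color. Therefore
\[
\frac{\Pl(F_k^{(t)},k+1)}{P(F_k^{(t)},k+1)}
\le(2k+2)\left(1-\frac1{k(2k+1)}\right)^t,
\]
which is less than $1$ once $t\ge k(2k+1)\log(2k+2)$. This yields
counterexamples with $(4+o(1))k^2\log k$ vertices, as does the explicit bound
in~\cite{ZD}.

Proposition~\ref{prop} also covers the $K_k$-free examples outlined
in~\cite[Section~4]{ZD}. For each $k\ge3$, that section exhibits a uniquely
$k$-colorable $K_k$-free graph $F$ with $\Pl(F,k)=P(F,k)=k!$, together with two
nonadjacent vertices in different color classes. Take these as $u$ and $v$.
The added vertices lie in no triangle, so $F^{(t)}$ is $K_k$-free, and it
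satisfies \eqref{eq:goal} for all large $t$ without any further counting.

Finally, the hypotheses of Proposition~\ref{prop} force $F$ to have chromatic
number exactly $k$, since otherwise a spare color could be given to both $u$
and $v$. The method therefore says nothing about the following case of
Question~\ref{ques}.

\begin{question}
Can a graph of chromatic number less than $k$ satisfy \eqref{eq:goal}?
\end{question}

\medskip
\noindent\textbf{Declaration on the use of AI.}
The arguments and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{AM}
S. Allred and J. A. Mudrock, Enumerative chromatic choosability,
arXiv:2505.05662 (2025).

\bibitem{Alon}
N. Alon, Degrees and choice numbers,
\emph{Random Structures Algorithms} \textbf{16} (2000), 364--368.

\bibitem{Birkhoff}
G. D. Birkhoff, A determinant formula for the number of ways of coloring a map,
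\emph{Ann. of Math.} \textbf{14} (1912), 42--46.

\bibitem{DZ}
F. Dong and M. Zhang, An improved lower bound of $P(G,L)-P(G,k)$ for
$k$-assignments $L$, \emph{J. Combin. Theory Ser. B} \textbf{161} (2023),
109--119.

\bibitem{Donner}
Q. Donner, On the number of list-colorings,
\emph{J. Graph Theory} \textbf{16} (1992), 239--245.

\bibitem{ERT}
P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs,
\emph{Congr. Numer.} \textbf{26} (1980), 125--157.

\bibitem{KKMRST}
H. Kaul, A. Kumar, J. A. Mudrock, P. Rewers, P. Shin and K. To,
On the list color function threshold,
\emph{J. Graph Theory} \textbf{105} (2024), 386--397.

\bibitem{KN}
R. Kirov and R. Naimi, List coloring and $n$-monophilic graphs,
\emph{Ars Combin.} \textbf{124} (2016), 329--340.

\bibitem{KS}
A. V. Kostochka and A. F. Sidorenko, Problem session of the Prachatice
conference on graph theory, \emph{Ann. Discrete Math.} \textbf{51} (1992), 380.

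\bibitem{Thomassen}
C. Thomassen, The chromatic polynomial and list colorings,
\emph{J. Combin. Theory Ser. B} \textbf{99} (2009), 474--479.

\bibitem{Vizing}
V. G. Vizing, Coloring the vertices of a graph in prescribed colors
(in Russian), \emph{Diskret. Analiz} \textbf{29} (1976), 3--10.

\bibitem{WQY}
W. Wang, J. Qian and Z. Yan, When does the list-coloring function of a graph
equal its chromatic polynomial,
\emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 543--549.

\bibitem{ZD}
M. Zhang and F. Dong, Non-persistence of equality between chromatic polynomials
and list-color functions, arXiv:2608.19773 (2026).

\bibitem{ZD2}
M. Zhang and F. Dong, When chromatic polynomials coincide with list-color
functions: a threshold linear in the maximum degree, arXiv:2609.08540 (2026).

\bibitem{ZYL}
X. Zhao, X. Yan and M. Lu, List-color function thresholds for $K_{2,t}$ and
general graphs, arXiv:2612.35800 (2026).

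\end{thebibliography}

\end{document}
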